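\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Weighted discrepancy of plane convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least discrepancy of $N$ points with respect to convex sets is shown to have exact order $N^{3/8}$ for the worst density on the square with values between $1/2$ and $3/2$. For the uniform density the order is $N^{1/3}$ up to logarithms. This settles, for plane convex sets, the question whether a density can be harder to approximate than Lebesgue measure. The exponent $3/8$ is attained by a single continuous density. In contrast, Beck's bound for the uniform density is extended to all positive $C^2$ densities, to the sphere and to the hyperbolic plane.

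\bigskip
\noindent
{\footnotesize 2020 AMS subject classification: Primary 11K38; Secondary 52A10, 52A55, 60D05, 65D32.}
\end{abstract}
\bigskip

Let $f$ be a probability density on the square $Q=[0,1]^2$. The \emph{isotropic discrepancy}, which goes back to Zaremba \cite{Zaremba}, measures how well $N$ points can represent $f$ on all convex sets at once. Its least possible value is
\begin{align*}
 \Delta(N,f)=\inf_{P}\,\sup_{K}\,\Big|\#(P\cap K)-N\int_K f\Big|,
\end{align*}
where $P$ ranges over the families of $N$ points in $Q$ and $K$ over the compact convex subsets of $Q$. For the uniform density, the order of $\Delta$ is known up to a logarithmic factor. Schmidt \cite{Schmidt} proved the lower and Beck \cite{Beck} the upper bound in
\begin{align}\label{eqn:beck}
 c\,N^{1/3}\le \Delta(N,1)\le C\,N^{1/3}\log^4(2N),
\end{align}
where $c,C>0$ are absolute constants. Independent random points give the larger order $N^{1/2}$ (cf.\ \cite{Bolthausen, Dudley}).

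Discrepancy for other measures has mainly been studied with axis-parallel boxes as test sets. There, every probability measure admits a polylogarithmic bound (see \cite{AD, ABN}). In this context Aistleitner, Bilyk, and Nikolov \cite{ABN} asked whether any measure is more difficult to approximate by finite point sets than Lebesgue measure. On the line there is none \cite{FGW}. For boxes in higher dimensions, Ullrich \cite{Ullrich} recently found such measures, depending on $N$. In that setting the difference is at most a power of $\log N$.

For convex sets, the uniform measure on a circle has discrepancy of order $N$, so the question is of interest only for measures that are comparable to area. We answer this form of the question in the plane and determine the extremal order:
\begin{align}\label{eqn:main}
 c\,N^{3/8}\le \sup_{1/2\le f\le 3/2}\Delta(N,f)\le C\,N^{3/8}.
\end{align}
Thus a weight changes the exponent in \eqref{eqn:beck}. This happens even for a fixed continuous weight, but not for a smooth one.

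The results for the square are stated in Section \ref{sec:weighted}. They are applied to the sphere in Section~\ref{sec:sphere} and to the hyperbolic plane and Hilbert geometries in Section \ref{sec:hyperbolic}. The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}.

\section{Weighted discrepancy in $\R^2$}\label{sec:weighted}

For a finite signed Borel measure $\nu$ on $\R^2$, set
\begin{align*}
 \|\nu\|=\sup\big\{|\nu(K)|: K\subset\R^2 \text{ compact and convex}\big\}.
\end{align*}
An integrable function is identified with the measure of which it is the density. Point sets may contain repeated points, and $\#_P$ is the counting measure of $P$. Hence $\Delta(N,f)=\inf_P\|\#_P-Nf\|$. Our lower bounds remain true if the points carry arbitrary non-negative weights. We therefore also define
\begin{align*}
 \Delta^+(N,f)=N\inf\Big\{\Big\|\sum_{i=1}^N w_i\delta_{x_i}-f\Big\|: x_i\in Q,\ w_i\ge0\Big\}\le\Delta(N,f).
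\end{align*}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Dependence on $f$ or other data is shown by a subscript.

\subsection{Bounded densities}

The following result contains \eqref{eqn:main}.

\begin{theorem}\label{thm:bounded}
 Let $N\ge1$. For every probability density $f:Q\to[0,b]$,
 \begin{align*}
  \Delta(N,f)\le C\,(bN)^{3/8}.
 \end{align*}
 There is a probability density $f:Q\to[\frac12,\frac32]$, depending on $N$, such that
 \begin{align*}
  \Delta^+(N,f)\ge c\,N^{3/8}.
 \end{align*}
\end{theorem}

\subsection{Continuous densities}

For a fixed continuous density the bound improves to $o(N^{3/8})$, and no better general bound holds.

\begin{theorem}\label{thm:continuous}
 Every continuous probability density $f$ on $Q$ satisfies $\Delta(N,f)=o(N^{3/8})$. Moreover, the following holds.
 \begin{itemize}
  \item[(a)] For every sequence $\tau_N\to0$, there is a continuous probability density $f:Q\to[\frac12,\frac32]$ with $\Delta^+(N,f)\ge\tau_NN^{3/8}$ for infinitely many $N$.
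  \item[(b)] There is a continuous probability density $f:Q\to[\frac12,\frac32]$ with $\Delta^+(N,f)\ge N^{3/8}(\log N)^{-2}$ for all sufficiently large $N$.
 \end{itemize}
\end{theorem}

For H\"older densities we obtain the following estimates.

\begin{theorem}\label{thm:holder}
 Let $0<s<1$. Every $s$-H\"older probability density $f$ on $Q$ satisfies
 \begin{align*}
  \Delta(N,f)\le C_{f,s}\,N^{\frac{3}{8+s}}\log^4(2N),
 \end{align*}
 and there is such a density, with values in $[\frac12,\frac32]$, for which
 \begin{align*}
  \Delta^+(N,f)\ge N^{\frac38-\frac s2}(\log N)^{-2}
 \end{align*}
 for all sufficiently large $N$. If $f$ is Lipschitz, then $\Delta(N,f)\le C_f\,N^{1/3}\log^5(2N)$.
\end{theorem}

\noindent
So the exponent $1/3$ fails for $s<1/12$ and holds for Lipschitz densities. We do not know the exact threshold.

\subsection{Smooth densities}

For smooth positive densities we recover \eqref{eqn:beck}, with the same logarithmic gap.

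\begin{theorem}\label{thm:smooth}
 For every probability density $f:Q\to(0,\infty)$ of class $C^2$,
 \begin{align*}
  c_f\,N^{1/3}\le\Delta(N,f)\le C_f\,N^{1/3}\log^4(2N).
 \end{align*}
\end{theorem}

The lower bound is obtained by Schmidt's argument \cite{Schmidt}. We recall it in the local form that is needed below.

\begin{lemma}\label{lem:schmidt}
 Let $f$ be measurable and bounded between two positive constants on a disc $B$. For every $N\ge1$ and every finite point set $P$, there is a compact convex set $K\subset B$ with $|\#_P(K)-Nf(K)|\ge c_{f,B}\,N^{1/3}$.
\end{lemma}

\begin{proof}
 Inscribe a regular $k$-gon in a disc in $B$ of half the radius of $B$. After a translation, neither the polygon nor the disc has a point of $P$ on its boundary. The $k$ circular segments outside the polygon have area of order $k^{-3}$. For a suitable $k$ of order $N^{1/3}$, their $Nf$-measures lie in $[a,\frac12]$ with $a=a(f,B)>0$. Hence $\#_P-Nf$ has absolute value at least $a$ on each segment, and it has the same sign on at least half of them. Adding these segments to the polygon gives a convex set and changes the value of $\#_P-Nf$ by at least $ak/2$.
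\end{proof}

\section{The sphere}\label{sec:sphere}

A closed set $K\subset\S^2$ is convex if its positive hull is convex in $\R^3$. Let $\sigma$ be the uniform probability measure on $\S^2$ and set
\begin{align*}
 \Delta_{\S^2}(N)=\inf_P\,\sup_K\big|\#_P(K)-N\sigma(K)\big|,
\end{align*}
where $P\subset\S^2$ has $N$ points and $K$ is closed and convex. For spherical convex sets, Bajaj, Bhowmick, Chattopadhyay, and Zuckerman \cite{BBCZ} gave an efficient deterministic construction with discrepancy $O(\sqrt{N\log N})$ in this normalization. We determine the optimal exponent.

Here and in the next section, a projective chart turns the problem into a weighted Euclidean one. Besau, Ludwig, and Werner \cite{BLW} used this reduction for floating bodies and polytopal approximation, and we refer to their paper for the area densities below.

\begin{theorem}\label{thm:sphere}
 For $N\ge1$,
 \begin{align*}
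  c\,N^{1/3}\le\Delta_{\S^2}(N)\le C\,N^{1/3}\log^4(2N).
 \end{align*}
\end{theorem}

\begin{proof}
 Project $\S^2$ from the origin onto the boundary of the cube $[-1,1]^3$. The image of a closed convex set meets each facet in a compact convex set. On a facet, identified with $[-1,1]^2$, the image of $\sigma$ has mass $1/6$ and density proportional to $(1+|x|^2)^{-3/2}$. Choose $\lfloor N/6\rfloor$ points in each facet by Theorem \ref{thm:smooth} and the remaining points arbitrarily. This gives the upper bound. Every compact convex subset of a facet is the image of a spherical convex set, so the lower bound follows from Lemma \ref{lem:schmidt}.
\end{proof}

\section{The hyperbolic plane and Hilbert geometries}\label{sec:hyperbolic}

Let $U\subset\R^2$ be a bounded open convex set. Its Hilbert geometry is given by the norms $|v|_x=\frac12(1/t_++1/t_-)$ for $x\in U$, where $t_\pm>0$ and $x\pm t_\pm v\in\bd U$. The density of the Busemann area at $x$ is inversely proportional to the Euclidean area of the unit ball of $|\cdot|_x$. The density of the Holmes--Thompson area is proportional to the Euclidean area of the polar of this ball. If $U$ is the unit disc, we obtain the hyperbolic plane and both densities equal $(1-|x|^2)^{-3/2}$.

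Let $W\subset U$ be a compact convex set with interior points and let $\sigma_W$ be one of these areas, restricted to $W$ and normalized to have mass one. Set $\Delta_W(N)=\inf_P\|\#_P-N\sigma_W\|$, where $P\subset W$ has $N$ points.

\begin{theorem}\label{thm:hyperbolic}
 In the hyperbolic plane,
 \begin{align*}
  c_W\,N^{1/3}\le\Delta_W(N)\le C_W\,N^{1/3}\log^4(2N).
 \end{align*}
 In every plane Hilbert geometry the same holds with $\log^5(2N)$ in place of $\log^4(2N)$ and with constants depending on $U$ and $W$.
\end{theorem}

\begin{proof}
 For $x,y\in W$ sufficiently close, $(1-C_{U,W}|x-y|)(U-x)\subset U-y$. Hence the norms at $x$ and $y$ differ by a factor $1+O(|x-y|)$, and the density of $\sigma_W$ is positive and Lipschitz on $W$. In particular, Lemma \ref{lem:schmidt} gives the lower bound.

 Extend this density to a positive function $\rho$ on a square containing $W$. We can take $\rho$ to be Lipschitz in general and of class $C^2$ in the hyperbolic case. Apply Theorem \ref{thm:holder} or Theorem~\ref{thm:smooth} to the normalization of $\rho$, with $\lfloor N\int\rho\rfloor$ points. We obtain a set $P$ for which $D=\|\#_P-N\rho\|$ satisfies the asserted upper bound. Keep only the points in $W$. Their number differs from $N$ by at most $D$. Adding or deleting at most $D$ points shows that $\Delta_W(N)\le2D$.
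\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

We perturb the uniform density by $n^2$ bumps with random signs and test the discrepancy on long thin triangles. A Fourier estimate shows that a given measure approximates the perturbed density only with probability at most $Ce^{-cn^2}$. If $N$ is a small multiple of $n^2$, there are too few essentially different measures with $N$ atoms for any of them to succeed. The selection of triangles along a convex curve is Schmidt's idea \cite{Schmidt}, and averaging Fourier transforms over directions is familiar from Beck's method (see \cite{BC}).

We use the concentration inequality of Talagrand \cite{Talagrand} in the following form. If $F:\R^d\to\R$ is convex and $L$-Lipschitz for the Euclidean norm and $\varepsilon$ is uniformly distributed in $\{-1,1\}^d$, then
\begin{align}\label{eqn:talagrand}
 \Prob\big(|F(\varepsilon)-\E F(\varepsilon)|\ge u\big)\le C\exp(-cu^2/L^2)
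\end{align}
for all $u>0$.

Throughout this section, $n=16^j$ with $j\ge1$, $A=\sqrt n$ and $Q_n=[0,n]^2$. Let
\begin{align*}
 T_\theta=\big\{(x,y)\in\R^2: |x|/A-1\le y-\theta x\le0\big\}
\end{align*}
be the triangle with vertices $\pm(A,\theta A)$ and $(0,-1)$. For a finite signed measure $\nu$, define
\begin{align*}
 \Phi(\nu)=\int_0^1\int_{\R^2}|\nu(T_\theta+z)|\,dz\,d\theta.
\end{align*}

\begin{lemma}\label{lem:triangles}
 If $\nu$ is supported in $Q_n$, then $\Phi(\nu)\le Cn^{3/2}\|\nu\|$.
\end{lemma}

\begin{proof}
 Fix $\theta\in[0,4/A]$. The points $p_i=(iA,i^2+\theta iA)$ with $-1\le i\le A/2-1$ lie on a parabola. For $0\le k<A/4$, the triangle with vertices $p_{2k-1},p_{2k},p_{2k+1}$ is
 \begin{align*}
  T^k=T_{\theta+4k/A}+p_{2k}+(0,1).
 \end{align*}
 Let $K$ be the convex hull of the points $p_i$ with odd $i$. The sets $K$ and $T^k$ have pairwise disjoint interiors, and the union of $K$ with any collection of the $T^k$ is convex. By Fubini's theorem, for almost every $z$ the boundaries of $K+z$ and $T^k+z$ are null sets for $|\nu|$. For such $z$, the sum of $\nu(T^k+z)$ over any set of indices is a difference of two values of $\nu$ on convex sets. Separating positive and negative terms, we get
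 \begin{align*}
  \sum_k|\nu(T^k+z)|\le4\|\nu\|.
 \end{align*}
 The left side vanishes unless $|z|\le Cn$. Therefore
 \begin{align*}
  \sum_k\int_{\R^2}|\nu(T_{\theta+4k/A}+z)|\,dz\le Cn^2\|\nu\|.
 \end{align*}
 Integration over $\theta\in[0,4/A]$ completes the proof.
\end{proof}

Fix a non-negative $C^\infty$ function $a$ with support in $(0,\frac18)$ and integral one. Set
\begin{align*}
 \gamma(x,y)=\kappa\,a(x)a(y)\quad\text{ and }\quad\beta=\partial_y\gamma,
\end{align*}
where $\kappa>0$ is so small that $|\beta|\le1$ and $|\nabla\beta|\le1$. Note that $\int\beta=0$ and $\int|\beta|\le1$. We work with the two seminorms
\begin{align*}
 \Psi(\nu)=\Phi(\beta*\nu)\quad\text{ and }\quad
 [\nu]=\Big(\int_{\R^2}|\gamma*\nu|^2+|\beta*\nu|^2\Big)^{1/2}.
\end{align*}
Since $\Phi$ is translation invariant, $\Psi(\nu)\le\Phi(\nu)$.

\begin{lemma}\label{lem:fourier}
 If $\nu$ is supported in $Q_n$, then $\Psi(\nu)\le Cn^{5/4}\,[\nu]$.
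\end{lemma}

\begin{proof}
 Let $h=\beta*\nu$. For $\theta\in[0,1]$, the function $z\mapsto h(T_\theta+z)$ vanishes unless $|z|\le Cn$. Its Fourier transform has absolute value
 $|\hat h(\xi)|\,|\hat\one_{T_0}(\xi_1+\theta\xi_2,\xi_2)|$.
 The vertical sections of $T_0$ have length at most one. Hence Plancherel's theorem in the first variable gives
 \begin{align*}
  \int_0^1|\hat\one_{T_0}(\xi_1+\theta\xi_2,\xi_2)|^2\,d\theta
  \le\frac1{|\xi_2|}\int_\R|\hat\one_{T_0}(u,\xi_2)|^2\,du\le\frac{2A}{|\xi_2|}.
 \end{align*}
 Moreover, $|\hat h(\xi)|=2\pi|\xi_2|\,|\widehat{\gamma*\nu}(\xi)|$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
 \begin{align*}
  \Psi(\nu)^2\le Cn^2A\int_{\R^2}\frac{|\hat h(\xi)|^2}{|\xi_2|}\,d\xi
  \le Cn^2A\int_{\R^2}|\hat h|\,|\widehat{\gamma*\nu}|\le Cn^{5/2}\,[\nu]^2,
 \end{align*}
 as claimed.
\end{proof}

For a real vector $\varepsilon=(\varepsilon_k)$ indexed by $k\in\{0,\dots,n-1\}^2$, let
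\begin{align*}
 G_\varepsilon(z)=\sum_k\varepsilon_k\,\beta(z-k).
\end{align*}
The summands have disjoint supports in $Q_n$, so Young's inequality gives $[G_\varepsilon]\le C|\varepsilon|$. By Lemma~\ref{lem:fourier},
\begin{align}\label{eqn:lipschitz}
 \Psi(G_\varepsilon)\le Cn^{5/4}|\varepsilon|.
\end{align}
From now on the $\varepsilon_k$ are independent uniform signs. The next lemma shows that \eqref{eqn:lipschitz} is then sharp on average.

\begin{lemma}\label{lem:mean}
 There is an absolute constant $c_*>0$ such that $\E\,\Psi(G_\varepsilon)\ge3c_*n^{9/4}$.
\end{lemma}

\begin{proof}
 Set $\psi_\theta(z)=(\beta*\beta)(T_\theta+z)$ for $\theta\in[0,1]$. Then
 \begin{align*}
  (\beta*G_\varepsilon)(T_\theta+z)=\sum_k\varepsilon_k\,\psi_\theta(z-k).
 \end{align*}
 We have $(\beta*\beta)(x,y)=\kappa^2\alpha(x)\alpha''(y)$, where $\alpha=a*a$ has support in $(0,\frac14)$ and integral one. Write $u=z_2-\theta z_1$ and suppose that $|z_1|\le A/4$ and $0\le u\le\frac14$. For $0<x<\frac14$, the vertical section of $T_\theta+z$ over $x$ is
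 \begin{align*}
  \big[u+\theta x-1+|x-z_1|/A,\ u+\theta x\big],
 \end{align*}
 and its lower endpoint is negative. Thus
 \begin{align*}
  \psi_\theta(z)=\kappa^2\int_\R\alpha(x)\,\alpha'(u+\theta x)\,dx.
 \end{align*}
 The right side is a continuous function of $(u,\theta)$ that does not depend on $n$. It is not identically zero, since it equals $\kappa^2\alpha'(u)$ for $\theta=0$. Consequently,
 \begin{align}\label{eqn:energy}
  \int_0^1\int_{\R^2}\psi_\theta(z)^2\,dz\,d\theta\ge cA.
 \end{align}
 On the other hand, $|\psi_\theta|\le1$, and $\psi_\theta(z)=0$ unless $\dist(-z,T_\theta)\le1$. Hence
 $V_\theta(z)=\sum_k\psi_\theta(z-k)^2\le CA$. By Khinchin's inequality,
 \begin{align*}
  \E\,\Big|\sum_k\varepsilon_k\,\psi_\theta(z-k)\Big|\ge c\,V_\theta(z)^{1/2}\ge cA^{-1/2}\,V_\theta(z).
 \end{align*}
 Integrating and using \eqref{eqn:energy} for each of the $n^2$ summands of $V_\theta$, we obtain $\E\,\Psi(G_\varepsilon)\ge cn^2A^{1/2}$.
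\end{proof}

Next, we count the atomic measures up to a small error in $[\,\cdot\,]$. To avoid a logarithmic loss, we adapt the precision to the local number of atoms. Let $\cM_m$ be the set of measures $\sum_{i=1}^mw_i\delta_{x_i}$ with $x_i\in Q_n$ and $0\le w_i\le1$.

\begin{lemma}\label{lem:net}
 Let $1\le m\le n^2$ and $0<\eta\le1$. There is a set $\cN$ of at most $\big(Cn^2/(m\eta^3)\big)^m$ measures on $Q_n$ such that for every $\mu\in\cM_m$ there is $\mu'\in\cN$ with $[\mu-\mu']\le C\eta\sqrt m$.
\end{lemma}

\begin{proof}
 Assign each $x_i$ to one of the $n^2$ unit squares of $Q_n$ that contains it. If the square $S$ receives $m_S\ge1$ points, divide it into $k_S^2$ equal squares, where $k_S=\lceil\sqrt{m_S}/\eta\rceil$. Move each of these points to the center of a small square containing it, and call the resulting measure $\mu_1$. The total displacement within $S$ is at most $m_S/k_S\le\eta\sqrt{m_S}$. Since $\gamma$ and $\beta$ are Lipschitz and supported in $Q$, we have
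 \begin{align*}
  |\gamma*(\mu-\mu_1)(z)|+|\beta*(\mu-\mu_1)(z)|\le C\eta\sum_{\dist(z,S)\le2}\sqrt{m_S}.
 \end{align*}
 The sum has a bounded number of terms. Hence $[\mu-\mu_1]^2\le C\eta^2m$.

 Now round each $w_i$ to an adjacent multiple of $\eta$, independently and with mean $w_i$. As $[\,\cdot\,]$ comes from an inner product, the resulting measure $\mu'$ satisfies $\E\,[\mu_1-\mu']^2\le m\eta^2[\delta_0]^2$. So one of the outcomes has the required property.

 It remains to count the possible measures $\mu'$. There are $\binom{n^2+m-1}{m}\le(2en^2/m)^m$ choices for the numbers $m_S$. For each occupied square there are
 \begin{align*}
  \binom{k_S^2+m_S-1}{m_S}\le(5e/\eta^2)^{m_S}
 \end{align*}
 choices for the unordered family of centers. Finally, there are at most $(3/\eta)^m$ choices for the weights.
\end{proof}

We return to the unit square. Set $g(x)=G_\varepsilon(nx)$. This is a smooth random function on $Q$ with $\int g=0$, $|g|\le1$ and $|\nabla g|\le n$.

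\begin{proposition}\label{prop:random}
 There are absolute constants $c_0,c_1\in(0,1)$ with the following property. Let $0<t\le1$ and let $\lambda$ be a finite signed measure on $Q$ with $\lambda(Q)=1$. With probability at least $1-Ce^{-cn^2}$, we have
 \begin{align}\label{eqn:random}
  \|\mu-\lambda-tg\|\ge c_1\,t\,n^{-5/4}
 \end{align}
 for all non-negative measures $\mu$ supported on at most $c_0n^2/\log(2/t)$ points of $Q$.
\end{proposition}

\begin{proof}
 Set $\ell=\log(2/t)$ and $N_0=\lfloor c_0n^2/\ell\rfloor$. If $\mu=0$ or $\mu(Q)>2$, then the test set $Q$ gives \eqref{eqn:random}. So we may assume that $N_0\ge1$ and consider only measures with $\mu(Q)\le2$. Let $m=3N_0$. Then $c_0n^2/\ell\le m\le3c_0n^2/\ell$, and $m\le n^2$ if $c_0$ is small. Splitting heavy atoms, we write $\mu$ as a sum of $m$ atoms of mass at most $1/N_0$.

 For a measure $\nu$ on $Q$, let $\tilde\nu$ be $n^2$ times its image under $x\mapsto nx$. Then $\|\tilde\nu\|=n^2\|\nu\|$, $\tilde g=G_\varepsilon$ and $\tilde\mu\in(3n^2/m)\cM_m$. Apply Lemma \ref{lem:net} with $\eta=c_2t\sqrt m/n$ and multiply the measures in $\cN$ by $3n^2/m$. By Lemma \ref{lem:fourier}, if the absolute constant $c_2\in(0,1)$ is small enough, we obtain a set $\cN'$ such that for every $\mu$ there is $\mu'\in\cN'$ with
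 \begin{align}\label{eqn:neterror}
  \Psi(\tilde\mu-\mu')\le Cn^{5/4}\,\frac{n^2}{m}\,\eta\sqrt m\le c_*\,t\,n^{9/4}.
 \end{align}
 The choice of $c_2$ does not depend on $c_0$, and
 \begin{align}\label{eqn:netsize}
  \log\#\cN'\le m\log\big(C(n^2/m)^{5/2}t^{-3}\big)\le Cc_0\log(2/c_0)\,n^2.
 \end{align}

 Fix $\mu'\in\cN'$. The function $F(\varepsilon)=\Psi(\mu'-\tilde\lambda-tG_\varepsilon)$ is convex on $\R^{n^2}$ and, by \eqref{eqn:lipschitz}, has Lipschitz constant at most $Ctn^{5/4}$. Since $F(\varepsilon)+F(-\varepsilon)\ge2t\,\Psi(G_\varepsilon)$, Lemma \ref{lem:mean} shows that $\E F\ge3c_*tn^{9/4}$. Thus \eqref{eqn:talagrand} yields
 \begin{align*}
  \Prob\big(F(\varepsilon)<2c_*\,t\,n^{9/4}\big)\le Ce^{-cn^2},
 \end{align*}
 with constants that do not depend on $c_0$. By \eqref{eqn:netsize}, we can fix $c_0$ so small that the union of these events over $\mu'\in\cN'$ has probability at most $Ce^{-cn^2/2}$. Outside this union, \eqref{eqn:neterror} and Lemma \ref{lem:triangles} give
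 \begin{align*}
  c_*\,t\,n^{9/4}\le\Psi(\tilde\mu-\tilde\lambda-tG_\varepsilon)\le Cn^{7/2}\,\|\mu-\lambda-tg\|
 \end{align*}
 for all $\mu$. This is \eqref{eqn:random}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:bounded}]
 Take $t=\frac12$ and let $\lambda$ be Lebesgue measure on $Q$. Choose the least $n=16^j$ for which $N\le c_0n^2/\log4$ and the probability bound in Proposition \ref{prop:random} is positive. Then $n^2\le CN$. For a suitable choice of signs, $f=1+g/2$ satisfies $\Delta^+(N,f)\ge cNn^{-5/4}\ge cN^{3/8}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:continuous} and \ref{thm:holder}]
 Let $g_j$ be the random function associated with $n_j=16^j$, with independent signs for different $j$. For numbers $t_j\ge0$ with $\sum t_j\le\frac12$, the function
 \begin{align*}
  f=1+\sum_{j\ge1}t_jg_j
 \end{align*}
 is a continuous probability density with values in $[\frac12,\frac32]$. If $t_j>0$, condition on the functions $g_i$ with $i\ne j$ and apply Proposition \ref{prop:random} with $\lambda=f-t_jg_j$. By the Borel--Cantelli lemma, we can fix the signs such that, for all sufficiently large $j$ with $t_j>0$,
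 \begin{align}\label{eqn:allscales}
  \Delta^+(N,f)\ge c_1\,N\,t_j\,n_j^{-5/4}\quad\text{ whenever }\quad N\le N_j=\Big\lfloor\frac{c_0\,n_j^2}{\log(2/t_j)}\Big\rfloor.
 \end{align}

 For Theorem \ref{thm:continuous}\,(a), take $t_{j_i}=2^{-i-1}$ along a sequence $j_1<j_2<\cdots$ and $t_j=0$ otherwise. For $N=N_{j_i}$, the bound in \eqref{eqn:allscales} is at least $c\,2^{-i}i^{-5/8}N^{3/8}$. This exceeds $\tau_NN^{3/8}$ if the sequence $(j_i)$ is chosen to grow fast enough.

 For Theorem \ref{thm:continuous}\,(b), take $t_j=j^{-3/2}/6$. For large $N$, let $j$ be the least index with $N\le N_j$. Then $j\le C\log N$ and $n_j^2\le CN\log\log N$. Hence \eqref{eqn:allscales} gives
 \begin{align*}
  \Delta^+(N,f)\ge c\,N^{3/8}(\log N)^{-3/2}(\log\log N)^{-5/8}.
 \end{align*}

 For Theorem \ref{thm:holder}, take $t_j=c_sn_j^{-s}$ with $c_s>0$ small. Since $|g_j(x)-g_j(y)|\le\min\{2,n_j|x-y|\}$, the density $f$ is $s$-H\"older. The least $j$ with $N\le N_j$ now satisfies $n_j^2\le C_sN\log N$ for large $N$, and so
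 \begin{align*}
  \Delta^+(N,f)\ge c_s\,N^{\frac38-\frac s2}(\log N)^{-\frac58-\frac s2}.
 \end{align*}
 Both bounds imply the stated ones for large $N$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

For a non-empty compact convex set $K\subset Q$ and $0<r\le2$, let
\begin{align*}
 R(K,r)=\{x\in\R^2:\dist(x,\bd K)\le r\}.
\end{align*}
This set has area at most $Cr$. In particular, $\bd K$ meets at most $Cn$ of the closed squares of the $n\times n$ grid on $Q$, for every $n\ge1$. If $L$ is a compact convex set at Hausdorff distance at most $r$ from $K$, then $K\triangle L\subset R(K,r)$. By a theorem of Bronshtein \cite{Bronshtein}, for $0<r\le1$ the non-empty compact convex subsets of $Q$ have an $r$-net in the Hausdorff metric with at most $\exp(Cr^{-1/2})$ elements.

We first combine two standard tools, stratified sampling (cf.\ \cite{BC}) and chaining (cf.\ \cite{Dudley}). With $\rho=Nf$ and $M=bN$, the following result is the upper bound in Theorem \ref{thm:bounded}.

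\begin{proposition}\label{prop:stratified}
 Let $M\ge1$ and let $\rho:Q\to[0,M]$ be measurable with integer mass $m$. There is a set $P$ of $m$ points in $Q$ with $\|\#_P-\rho\|\le CM^{3/8}$.
\end{proposition}

\begin{proof}
 Let $n=\lceil\sqrt M\,\rceil$. Order the closed squares $S_1,\dots,S_{n^2}$ of the $n\times n$ grid such that consecutive squares share an edge. Divide $[0,m]$ into consecutive closed intervals $I_k$ of lengths $|I_k|=\rho(S_k)\le1$. For $1\le i\le m$, set
 \begin{align*}
  \rho_i=\sum_{k:\,|I_k|>0}\frac{|I_k\cap[i-1,i]|}{|I_k|}\,\rho\,\one_{S_k}.
 \end{align*}
 These are probability densities whose sum is $\rho$ almost everywhere. Let $P$ consist of independent points with densities $\rho_1,\dots,\rho_m$ and let $Z=\#_P-\rho$.

 The density $\rho_i$ is supported in the union $U_i$ of the squares $S_k$ for which $I_k$ meets $[i-1,i]$. Each $U_i$ is connected, and each square occurs in at most three of these unions. If $K\subset Q$ is compact and convex and $0<\rho_i(K)<1$, then $U_i$ meets $\bd K$. This happens for at most $Cn$ indices $i$. Therefore
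 \begin{align}\label{eqn:var1}
  \Var Z(K)\le Cn.
 \end{align}
 For arbitrary Borel sets $E$ and $E'$, independence gives
 \begin{align}\label{eqn:var2}
  \Var\big(Z(E)-Z(E')\big)\le\rho(E\triangle E')\le n^2\operatorname{area}(E\triangle E').
 \end{align}
 All these variables are sums of independent centered terms bounded by two. By Bernstein's inequality, the largest absolute value of $q$ such sums, each of variance at most $v$, has expectation at most
 \begin{align}\label{eqn:bernstein}
  C\big(\sqrt{v\log(2q)}+\log(2q)\big).
 \end{align}

 Let $r_j=2^{-j}/n$ and let $J\ge0$ be the least index with $r_J\le n^{-4/3}$. For $0\le j\le J$, fix an $r_j$-net as in Bronshtein's theorem and let $K_j$ be an element of this net nearest to $K$. With $R=R(K_J,r_J)$, we have
 \begin{align*}
  |Z(K)-Z(K_J)|\le\#_P(R)+\rho(R)\le|Z(R)|+Cn^2r_J,
 \end{align*}
 and hence
 \begin{align*}
  |Z(K)|\le|Z(K_0)|+\sum_{j=1}^J|Z(K_j)-Z(K_{j-1})|+|Z(R)|+Cn^2r_J.
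 \end{align*}
 As $K$ varies, there are at most $\exp(Cr_j^{-1/2})$ pairs $(K_j,K_{j-1})$, and each has a symmetric difference of area at most $Cr_j$. There are at most $\exp(C\sqrt n)$ sets $K_0$ and at most $\exp(Cr_J^{-1/2})$ sets $R$. By \eqref{eqn:var1}, \eqref{eqn:var2} and \eqref{eqn:bernstein},
 \begin{align*}
  \E\,\|Z\|\le Cn^{3/4}+C\sum_{j=0}^J\big(n\,r_j^{1/4}+r_j^{-1/2}\big)+Cn^2r_J\le C\big(n^{3/4}+n^{2/3}\big).
 \end{align*}
 Some outcome therefore satisfies $\|Z\|\le CM^{3/8}$.
\end{proof}

Projective maps preserve convexity, so Beck's theorem applies to the projective images of Lebesgue measure. We call $h$ a \emph{projective density} on a square $S$ if $h=0$ or $h=\ell^{-3}\one_S$, where $\ell$ is affine and $0<\max_S\ell\le2\min_S\ell$.

\begin{lemma}\label{lem:projective}
 If $h$ is a projective density on $S$ with integer mass $m\ge1$, then there is a set $P$ of $m$ points in $S$ with $\|\#_P-h\|\le Cm^{1/3}\log^4(2m)$.
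\end{lemma}

\begin{proof}
 We may assume that $S$ is centered at the origin. The projective map $\pi(x)=x/\ell(x)$ is injective on $S$, preserves convexity and has Jacobian $\ell(0)\ell(x)^{-3}$. It therefore maps $h$ to the constant density $1/\ell(0)$ on $\pi(S)$. The square $S'=S/\min_S\ell$ contains $\pi(S)$, and this constant density gives it a mass $m'\in[m,8m]$. By \eqref{eqn:beck}, there are $\lfloor m'\rfloor$ points in $S'$ whose discrepancy with respect to this density is $D\le Cm^{1/3}\log^4(2m)$. Let $P'$ consist of the preimages of those points that lie in $\pi(S)$. Then $\|\#_{P'}-h\|\le D$, and we obtain $P$ by adding or deleting at most $D$ points.
\end{proof}

Let $\cD_j$ be the set of closed dyadic squares of side $2^{-j}$ in $Q$.

\begin{lemma}\label{lem:layers}
 Let $f$ be a probability density on $Q$ and suppose that, almost everywhere,
 \begin{align*}
  Nf=\sum_{j=0}^J\sum_{S\in\cD_j}h_S+\rho.
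 \end{align*}
 Here $h_S$ is, for $S\in\cD_j$, a projective density on $S$ with integer mass at most $m_j$, and $0\le\rho\le M$ with $M\ge1$. Then
 \begin{align*}
  \Delta(N,f)\le C\log^4(2N)\sum_{j=0}^J2^jm_j^{1/3}+CM^{3/8}.
 \end{align*}
\end{lemma}

\begin{proof}
 The mass of $\rho$ is an integer, and all masses are at most $N$. Choose a set $P_S$ for each $h_S\ne0$ by Lemma \ref{lem:projective} and a set for $\rho$ by Proposition \ref{prop:stratified}. Together they have $N$ points. Let $K\subset Q$ be compact and convex. If $S$ does not meet $\bd K$, then $S$ is contained in $K$ or disjoint from it, and $\#_{P_S}(K)=h_S(K)$. So at most $C2^j$ squares of $\cD_j$ contribute to the discrepancy of $K$.
\end{proof}

In the two remaining proofs, functions are defined separately on each dyadic square. Their values on common edges play no role.

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:continuous} and \ref{thm:holder}]
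 Let $\omega_j$ be the largest oscillation of $f$ on a square of $\cD_j$. Start with $\rho_{-1}=Nf$. For $S\in\cD_j$, let $h_S$ be the largest constant on $S$ that has integer mass and is at most $\inf_S\rho_{j-1}$, and put $\rho_j=\rho_{j-1}-h_S$ on $S$. On this square, $\rho_j$ differs from $Nf$ by a constant and has infimum in $[0,4^j)$. Thus
 \begin{align*}
  0\le\rho_j\le N\omega_j+4^j.
 \end{align*}
 Lemma \ref{lem:layers} applies with $m_0=N$, with $m_j=4^{-j}N\omega_{j-1}+1$ for $j\ge1$, and with $M=N\omega_J+4^J$.

 For fixed $J$ we obtain $\limsup_{N\to\infty}N^{-3/8}\Delta(N,f)\le C\omega_J^{3/8}$. If $f$ is continuous, the right side tends to zero as $J\to\infty$.

 If $\omega_j\le C_{f,s}2^{-js}$ with $0<s\le1$, choose $J$ such that $2^J\le N^{1/(8+s)}<2^{J+1}$. Then $m_j\le C_{f,s}N2^{-j(2+s)}$ for $j\le J$ and $M\le C_{f,s}N^{8/(8+s)}$. Hence
 \begin{align*}
  \Delta(N,f)\le C_{f,s}\,N^{1/3}\log^4(2N)\sum_{j=0}^J2^{j(1-s)/3}+C_{f,s}\,N^{\frac3{8+s}}.
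 \end{align*}
 This gives the stated bounds for $s<1$ and for $s=1$.
\end{proof}

For $C^2$ densities we use projective densities to match the gradient as well as the value. This makes the sum over the scales converge.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:smooth}]
 Let $S\in\cD_j$ have center $z$, and let $v>0$ and $w\in\R^2$ satisfy $2^{-j}|w|\le v$. The function
 \begin{align}\label{eqn:jet}
  p(x)=v\Big(1-\frac{w\cdot(x-z)}{3v}\Big)^{-3}
 \end{align}
 has value $v$ and gradient $w$ at $z$. On $S$ the expression in parentheses lies in $[\frac23,\frac43]$. So $p$ is a projective density on $S$, and
 \begin{align}\label{eqn:jetbounds}
  p\le4v,\qquad|\nabla p|\le2^{j+1}p,\qquad|D^2p|\le11\,|w|^2/v,
 \end{align}
 where the Hessian is measured in the operator norm.

 Set $\delta_j=2^{-3j/2}$ and
 \begin{align*}
  H=1+\max|D^2f|+22\,\frac{\max|\nabla f|^2}{\min f}.
 \end{align*}
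 Let $j_0$ be large in terms of $f$, let $N$ be large in terms of $j_0$, and choose $J$ with $2^J\le N^{2/27}<2^{J+1}$. Starting from $r_{j_0-1}=f$, we construct functions $r_j$ for $j_0\le j\le J$ that are of class $C^2$ on each square of $\cD_j$ and satisfy there
 \begin{align}\label{eqn:invariant}
  \delta_j/2\le r_j\le2\delta_j,\qquad|\nabla r_j|\le2H2^{-j}.
 \end{align}
 On $S\in\cD_j$, define $p$ by \eqref{eqn:jet} with $v=r_{j-1}(z)-\delta_j$ and $w=\nabla r_{j-1}(z)$. Set
 \begin{align*}
  r_j=r_{j-1}-\vartheta p,\qquad\text{where }\ \vartheta=\frac{\lfloor Np(S)\rfloor}{Np(S)}\in[0,1].
 \end{align*}

 We verify \eqref{eqn:invariant} by induction. For $j=j_0$, we have $v\ge\frac12\min f$ and $|w|\le\max|\nabla f|$. For $j>j_0$, we have $\delta_j/3\le v\le5\delta_j$ and $|w|\le4H2^{-j}$. In both cases $2^{-j}|w|\le v$ if $j_0$ is large, so \eqref{eqn:jetbounds} applies. For $j>j_0$ it gives $|D^2p|\le CH^22^{-j/2}$. We take $j_0$ so large that the sum of these bounds over $j>j_0$ is at most one. By the definition of $H$, it follows that $|D^2(r_{j-1}-p)|\le H$ on $S$ at every step. As $r_{j-1}-p$ has value $\delta_j$ and gradient zero at $z$, Taylor's formula gives, again for large $j_0$,
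 \begin{align*}
  |r_{j-1}-p-\delta_j|\le H4^{-j}\le\delta_j/4,\qquad|\nabla(r_{j-1}-p)|\le H2^{-j}.
 \end{align*}
 The remaining term $(1-\vartheta)p$ has mass less than $1/N$ on $S$, and $\max_Sp\le8\min_Sp$. It is therefore at most $8\cdot4^j/N$, and by \eqref{eqn:jetbounds} its gradient has length at most $16\cdot8^j/N$. For $j\le J$ and large $N$, these numbers are at most $\delta_j/4$ and $2^{-j}$, respectively. This proves \eqref{eqn:invariant}.

 Apply Lemma \ref{lem:layers} with $h_S=N\vartheta p$ at the levels $j_0\le j\le J$, with $h_S=0$ at the lower levels, and with $\rho=Nr_J$. We can take $m_{j_0}=N$, $m_j=20N2^{-7j/2}$ for $j>j_0$, and $M=CN^{8/9}$. We conclude that
 \begin{align*}
  \Delta(N,f)\le C\,N^{1/3}\log^4(2N)\Big(2^{j_0}+\sum_{j>j_0}2^{-j/6}\Big)+C\,N^{1/3}.
 \end{align*}
 The finitely many smaller values of $N$ are covered by enlarging $C_f$.
\end{proof}

\end{document}
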